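\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}\newcommand{\X}{\mathcal X}\newcommand{\C}{\mathcal C}
\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\bz}{\bar\zeta}\newcommand{\bH}{\bar H}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}

\title[Facilitated exclusion with arbitrary asymmetry]{Stationary fluctuations for the facilitated exclusion process with arbitrary asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

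\begin{abstract}
We determine the stationary density fluctuations of the one-dimensional facilitated exclusion process for all jump rates outside the diffusive regime treated by Erignoux and Zhao. The limit is a frozen white noise, the derivative of the stationary KPZ fixed point, or a family of independent white noises. In particular, their condition $\gamma<4/3$ in the asymmetric case becomes the optimal $\gamma<3/2$, and the limit is identified for every $\gamma$. The main step is to prove that the stationary simple exclusion process converges to the KPZ fixed point for every asymmetry, however weak, that dominates the one leading to the KPZ equation.
\end{abstract}
\maketitle

\section{Introduction}

In the facilitated exclusion process (FEP) on $\Z$, a particle can move to an empty neighboring site only if its other neighboring site is occupied. The process has active stationary states $\pi_\rho$ for $\rho\in(1/2,1)$. Erignoux and Zhao \cite{EZ} studied their density fluctuations on the spatial scale $N$, for right and left jump rates
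\begin{equation}\label{eq:EZrates}
p=\mathfrak sN^2+N^\gamma,\qquad q=\mathfrak sN^2,\qquad \mathfrak s\in\{0,1\}.
\end{equation}
For $\mathfrak s=1$ they obtained an Ornstein--Uhlenbeck process if $\gamma<3/2$, and the stochastic Burgers equation if $\gamma=3/2$. For $\mathfrak s=0$ and $\gamma<4/3$ they showed that the field is rigidly transported along characteristics.

Here the rates $p=p_N\ge q=q_N\ge0$ are arbitrary. They matter only through the viscosity and the strength of the nonlinearity,
\begin{equation}\label{eq:nulambda}
\nu_N=\frac{p+q}{N^2},\qquad \lambda_N=\frac{p-q}{N^{3/2}}.
\end{equation}
We prove that, in the frame moving with the characteristics,
\begin{enumerate}[(i)]
\item if $\nu_N\to0$ and $\lambda_N\to0$, the field is frozen in the limit;
\item if $\nu_N\to0$ and $\lambda_N\to\lambda\in(0,\infty)$, it converges to the derivative of the stationary KPZ fixed point;
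\item if $\nu_N+\lambda_N\to\infty$, its values at distinct times become independent.
\end{enumerate}
Up to subsequences, the only other possibility is that $\nu_N$ has a positive finite limit while $\lambda_N$ stays bounded. This is the diffusive regime, treated in \cite{EZ} for the rates \eqref{eq:EZrates}, and we do not revisit it.

\medskip
There are two parts to the argument.
\begin{itemize}
\item The gaps between FEP particles form an asymmetric simple exclusion process (ASEP). We transfer fluctuations through this mapping with estimates that are uniform in the rates.
\item In case (ii) the relative asymmetry $1-q/p$ can be any sequence much larger than $N^{-1/2}$. We therefore need convergence of the ASEP to the KPZ fixed point in this whole range, which is Theorem \ref{thm:asep}. To our knowledge it is new, and it is the main contribution of the article.
\end{itemize}

\subsection{Related references}
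The mapping from the FEP to the ASEP is classical, see \cite{BBCS,AGLS,BBS}. The papers \cite{BBCS,BBS} use it to obtain KPZ behavior from step-like initial data.

The KPZ fixed point was constructed in \cite{MQR} as the limit of the totally asymmetric process (TASEP). For the ASEP with \emph{fixed} ratio $q/p<1$, convergence is proved by Aggarwal, Corwin and Hegde \cite{ACH1,ACH2}; see also Quastel and Sarkar \cite{QS}, and \cite{Agg2} for the stationary one-point law. At the other end, asymmetry of order $N^{-1/2}$ gives the KPZ equation \cite{BG}, which converges to the fixed point at large times \cite{QS,Vir}. Taking these two limits in succession only reaches asymmetries that exceed $N^{-1/2}$ by an unspecified slowly growing factor. In between, the order of the fluctuations is known \cite{BQS}.

Our proof of Theorem \ref{thm:asep} builds on Vir\'ag's discovery \cite{Vir} that Baik--Ben Arous--P\'ech\'e statistics characterize the KPZ fixed point. He applied it to polymers and suggested that it should be usable for the ASEP. We produce these statistics with the queues of \cite{AB,Mar}, and compare them with those of the TASEP through an identity of Borodin \cite{Bor}, used for the ASEP in \cite{BO}. The idea of turning a one-sided bound into an equality by stationarity appears in \cite{ACH2,DZ}.

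\subsection{Outline of the paper}
Section \ref{sec:results} contains the results. Section \ref{sec:mapping} describes the mapping, and Section \ref{sec:proofs} deduces the theorems on the FEP from Theorem \ref{thm:asep}. That theorem is proved in Section \ref{sec:asep}, which does not use Section \ref{sec:proofs}. Two auxiliary lemmas are proved in the appendix.

\subsection{General notations}
We write $\N=\{0,1,\dots\}$, and $\mathcal S$ for the Schwartz space. The abbreviation w.h.p.\ means with probability tending to one. Constants $C$ may depend on the density and on other fixed data, but never on the rates. We omit integer parts when they change a height by $O(1)$. The density $\rho\in(1/2,1)$ is fixed, and
\[
\chi=\rho(1-\rho)(2\rho-1),\qquad v=\rho^{-2}-2,\qquad \sigma=\frac{1-\rho}{\rho},\qquad \kappa=\sigma(1-\sigma)=\frac{\chi}{\rho^3}.
\]
Let $\C$ be the space of continuous $f:\R\to\R$ with $f(u)=o(|u|)$ at infinity, normed by $\|f\|=\sup_u|f(u)|/(1+|u|)$.

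\section{Notation and results}\label{sec:results}

\subsection{Facilitated exclusion process}
The FEP $\eta(t)\in\{0,1\}^\Z$ exchanges the contents of sites $x$ and $x+1$ at rate
\[
p\,\eta_{x-1}\eta_x(1-\eta_{x+1})+q\,(1-\eta_x)\eta_{x+1}\eta_{x+2},\qquad p\ge q\ge0,\quad p>0 .
\]
It starts from its invariant measure $\pi_\rho$. This is the law of the stationary Markov chain $(\eta_x)_{x\in\Z}$ in which a $0$ is always followed by a $1$, and a $1$ is followed by a $0$ with probability $\sigma$. It has density $\rho$ and compressibility $\chi$, see \cite{EZ}. The fluctuation field is
\[
\Y^N_t(G)=\frac1{\sqrt N}\sum_{x\in\Z}(\eta_x(t)-\rho)\,G\Big(\frac{x-v(p-q)t}N\Big),\qquad G\in\mathcal S .
\]
The scale $N$ need not be an integer.

\subsection{The KPZ fixed point}
Let $\mathcal L$ be the directed landscape \cite{DOV}. It is continuous, and on compact sets of $u$ it decays parabolically as $|u'|\to\infty$ in the formula
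\[
\fh_t(u;f)=\sup_{u'}\{f(u')+\mathcal L(u',0;u,t)\},
\]
which defines the KPZ fixed point started from $f$. We write $\fh_t=\fh_t(\cdot\,;B)$, where $B$ is an independent two-sided Brownian motion of variance $2$ with $B(0)=0$. Then $\fh_0=B$, and $\fh_t-\fh_t(0)$ has the law of $B$.

\subsection{Stationary fluctuations}
Recall \eqref{eq:nulambda}, and put $c_\rho=\sqrt{8\chi}/\rho^3$.

\begin{theorem}[Vanishing viscosity]\label{thm:kpz}
Assume $\nu_N\to0$ and $\lambda_N\to\lambda\in[0,\infty)$. Then $\Y^N$ converges in law in $D([0,\infty),\mathcal S')$ to the continuous process
\[
Y_t(G)=-\sqrt{\chi/2}\int_\R\fh_{c_\rho\lambda t}(u)\,G'(u)\,du .
\]
In particular, if $\lambda=0$, then $Y_t=Y_0$ is a white noise of variance $\chi$.
\end{theorem}

\begin{theorem}[Decorrelation]\label{thm:white}
Assume $\nu_N+\lambda_N\to\infty$. For distinct times $t_1,\dots,t_k$, the fields $\Y^N_{t_1},\dots,\Y^N_{t_k}$ converge jointly to independent white noises of variance $\chi$.
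\end{theorem}

For the rates \eqref{eq:EZrates} this completes the picture:
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
&$\gamma<3/2$&$\gamma=3/2$&$\gamma>3/2$\\\hline
$\mathfrak s=0$&frozen&KPZ fixed point&independent white noises\\
$\mathfrak s=1$&Ornstein--Uhlenbeck \cite{EZ}&stochastic Burgers \cite{EZ}&independent white noises\\\hline
\end{tabular}
\end{center}
For $\gamma>3/2$ and either value of $\mathfrak s$, the nontrivial dynamics lives on the larger scale $N^{2\gamma/3}$. Theorem \ref{thm:kpz} applies on that scale with $\lambda=1$.

\subsection{Simple exclusion process}
A \emph{height function} is a map $H:\Z\to\Z$, interpolated linearly, with increments $\zeta_y=H(y)-H(y-1)\in\{0,1\}$. In the ASEP with rates $(p,q)$, $H(y)$ increases by one at rate $p$ when $(\zeta_y,\zeta_{y+1})=(0,1)$, and decreases by one at rate $q$ when $(\zeta_y,\zeta_{y+1})=(1,0)$. Thus the particles of $\zeta$ drift to the left. The basic coupling preserves both orders $H\le H'$ and $\zeta\le\zeta'$. The \emph{stationary} ASEP has $H_0(0)=0$ and i.i.d.\ Bernoulli$(\sigma)$ increments. Any $\sigma\in(0,1)$ is allowed.

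For $\tau\in[0,1)$, the $\tau$-ASEP has rates $(\frac1{1-\tau},\frac\tau{1-\tau})$. Given a large real $n$, define its \emph{profile} by
\begin{equation}\label{eq:profile}
h^n_t(u)=-\frac{H_T(y)-\sigma y-\kappa T}{n},\qquad y=Lu-(1-2\sigma)T,\quad L=\frac{2n^2}\kappa,\quad T=\frac{tn^3}{\kappa^2}.
\end{equation}

\begin{theorem}[ASEP with arbitrary asymmetry]\label{thm:asep}
Let $\tau=\tau_n\in[0,1)$ satisfy $n(1-\tau_n)\to\infty$. For the stationary $\tau$-ASEP and any $t_1,\dots,t_k\ge0$, the vector $(h^n_{t_j})_{j\le k}$ converges in law in $\C^k$ to $(\fh_{t_j})_{j\le k}$.
\end{theorem}

The hypothesis is sharp, since $1-\tau_n\asymp1/n$ is the scaling of the KPZ equation \cite{BG}.

\section{Mapping to the simple exclusion process}\label{sec:mapping}

\subsection{Dynamic mapping}
Label the FEP particles in increasing order as $X_y(t)$, $y\in\Z$, with $X_0(0)$ the first one in $[0,\infty)$. Set $H_t(y)=X_y(t)-y$. Then $\zeta_y$ is the number of empty sites between particles $y-1$ and $y$, and the jump rules show that $H$ is an ASEP with rates $(p,q)$. Put
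\[
w=(1-2\sigma)(p-q),\qquad \bz_y=\zeta_y-\sigma,\qquad \bH_t(y)=H_t(y)-\sigma y-\kappa(p-q)t .
\]
Let $\mathsf N_t(x)=\max\{y:X_y(t)\le x\}$, and define the two rescaled heights
\[
\fn_t(u)=\frac{\mathsf N_t(x)-\rho x+\rho\kappa(p-q)t}{\sqrt N}\quad\text{at }x=Nu+v(p-q)t,\qquad k_t(u)=-\frac{\bH_t(\rho Nu-wt)}{\sqrt N}.
\]
Integration by parts gives, with a deterministic error,
\begin{equation}\label{eq:parts}
\Y^N_t(G)=-\int\fn_t(u)G'(u)\,du+O(N^{-1/2}).
\end{equation}
Since $1+\sigma=1/\rho$ and $\rho(v-\kappa)=2\sigma-1$, an integer label $y=\rho Nu'-wt$ satisfies
\begin{equation}\label{eq:shear}
X_y(t)=Nu'+v(p-q)t-\sqrt N\,k_t(u').
\end{equation}
If $y=\mathsf N_t(Nu+v(p-q)t)$, then $X_y(t)$ is within distance $2$ of $Nu+v(p-q)t$, whence
\begin{equation}\label{eq:shear2}
\fn_t(u)=\rho\,k_t(u')+O(N^{-1/2}).
\end{equation}

\subsection{Stationary states}
Under $\pi_\rho(\cdot\mid\eta_0=1)$, $H$ is the stationary ASEP. Under $\pi_\rho(\cdot\mid\eta_0=0)$ we have $H_0(0)=1$ and $\zeta_0=1$, and the other increments are still i.i.d. The two height functions can be coupled so as to differ by at most $1$, initially and hence forever. The functions $\mathsf N_t$ then differ by at most $1$, and by \eqref{eq:parts} the fields differ by $O(N^{-1/2})$. So we assume from now on that $H$ is the stationary ASEP.

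\subsection{Estimates that are uniform in the rates}
Let $Q_t$ be a second class particle started at $0$ in the stationary ASEP. By \cite[Section 2]{BS},
\begin{equation}\label{eq:Q}
\Cov(\zeta_y(t),\zeta_0(0))=\kappa\,\P(Q_t=y),\qquad \Var H_t(y)=\kappa\,\E|Q_t-y|,\qquad \E Q_t=-wt .
\end{equation}
Moreover, $Q$ jumps at rate at most $2p$ and has drift bounded by $p-q$. The next lemma is the upper bound of \cite{BS} with a constant independent of the rates. It is proved in Appendix \ref{app:Q}.

\begin{lemma}\label{lem:Q}
For $t\ge t_0:=p^3/(p-q)^4$ we have $\E(Q_t+wt)^2\le C((p-q)t)^{4/3}$.
\end{lemma}

With $r_-=p-\sigma(p-q)$ and $r_+=q+\sigma(p-q)$, the drift of $\bH_t(y)$ is
\begin{equation}\label{eq:drift}
r_-\bz_{y+1}-r_+\bz_y-(p-q)\bz_y\bz_{y+1}.
\end{equation}
The last term is controlled by the second order Boltzmann--Gibbs principle of \cite{GJ}. We recall the short proof of \cite{GJS} to exhibit the dependence on the rates.

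\begin{lemma}\label{lem:BG}
For deterministic $a_r\in\ell^2(\Z)$,
\[
\E\sup_{s'\le s}\Big(\int_0^{s'}\sum_ya_r(y)\bz_y(r)\bz_{y+1}(r)\,dr\Big)^2\le\frac{Cs^{3/2}}{\sqrt{p+q}}\sup_{r\le s}\|a_r\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt{(p+q)s}\rceil$, and replace $\bz_{y+1}$ by the average of $\bz_{y+1},\dots,\bz_{y+\ell}$. The new integrand has variance at most $\|a_r\|_2^2/\ell$, and contributes $Cs^2\sup\|a_r\|_2^2/\ell$. The difference is
\[
\sum_z(\zeta_z-\zeta_{z+1})W_z,\qquad W_z=\sum_{0<i<\ell}(1-i/\ell)\,a_r(z-i)\,\bz_{z-i}.
\]
As $W_z$ does not involve $\zeta_z,\zeta_{z+1}$, its squared $H_{-1}$ norm is at most $C\sum_z\E W_z^2/(p+q)\le C(\ell-1)\|a_r\|_2^2/(p+q)$. By the Kipnis--Varadhan inequality for time-dependent functions \cite{CLO}, it contributes at most $Cs$ times the supremum of this bound.
\end{proof}

\section{Proof of Theorems \ref{thm:kpz} and \ref{thm:white}}\label{sec:proofs}

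\subsection{Mapping estimates}
In this subsection we make the assumptions of Theorem \ref{thm:kpz}. Changing the unit of time multiplies the rates by a constant, so it suffices to consider $t\in[0,1]$.

\begin{proposition}\label{prop:tight}
For $\varphi\in\mathcal S$, the processes $t\mapsto\int k_t\varphi$ are tight. Their limit points are continuous, and constant in time if $\lambda=0$.
\end{proposition}

\begin{proof}
Let $\Phi(u)=\int_{-\infty}^u\varphi$, $u_t(y)=(y+wt)/(\rho N)$ and $a_t(y)=\Phi(u_t(y+1))-\Phi(u_t(y))$. Then
\[
I_t:=N^{-1/2}\sum_ya_t(y)\bH_t(y)=-\int k_t\varphi+O(N^{-1/2}),
\]
and $I_0$ is bounded in $L^2$.

The total mass of $a_t$ does not depend on $t$, so the variance of $I_{t+s}-I_t$ can be expressed through the variances of height differences in \eqref{eq:Q}. If $\sum_y b(y)=0$, then $-\frac12\sum_{y,y'}b(y)b(y')|y-y'|=\sum_z(\sum_{y\le z}b(y))^2$. We apply this to $b=a_{t+s}(\cdot+Q_s)-a_t$ and obtain, for $s\ge t_0$,
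\begin{equation}\label{eq:long}
\E(I_{t+s}-I_t)^2=\frac\kappa N\,\E\sum_z\big[\Phi(u_{t+s}(z+Q_s))-\Phi(u_t(z))\big]^2\le\frac{C\,\E(Q_s+ws)^2}{N^2}\le C(\lambda_Ns)^{4/3}.
\end{equation}

Now let $s=t_0\wedge1$. By Dynkin's formula and \eqref{eq:drift}, the increments of $I$ over $[t,t+s]$ have three parts. The first is a martingale with quadratic variation at most $C\nu_Ns$. The second is the time integral of
\[
N^{-1/2}\sum_y\bz_y\Big[r_-a_r(y-1)-r_+a_r(y)-\frac{w}{\rho N}\varphi(u_r(y))\Big].
\]
Since $r_--r_+=w$ and $r_-+r_+=p+q$, this sum has $L^2$ norm $O(\nu_N)$. The third is the quadratic term, to which Lemma \ref{lem:BG} applies. Using $t_0\le\nu_N^3/\lambda_N^4$, we get
\[
\E\sup_{r\le s}(I_{t+r}-I_t)^2\le C\big(\nu_Ns+\nu_N^2s^2+\lambda_N^2\nu_N^{-1/2}s^{3/2}\big)\le C\nu_Ns .
\]
Sum this over the cells of a grid of mesh $s$. The largest oscillation of $I$ in a cell is then $O(\sqrt{\nu_N})$ in $L^2$. If $t_0\ge1$ we are done. Otherwise \eqref{eq:long} and Kolmogorov's criterion apply to the linear interpolation of $I$ along the grid.
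\end{proof}

\begin{proposition}\label{prop:transfer}
For $G\in\mathcal S$, $\sup_{t\le1}|\Y^N_t(G)+\rho\int k_tG'|\to0$ in probability.
\end{proposition}

\begin{proof}
Call a configuration bad if $|\bH(y)-\bH(y')|>\sqrt{|y-y'|}\log N$ for some integers $|y|,|y'|\le N^2$. By Hoeffding's inequality this has superpolynomially small probability. The total jump rate in the window is $O(N^4)$, so by stationarity the expected number of exits from the bad set is also superpolynomially small. Hence w.h.p.\ no bad configuration occurs before time $1$, and
\begin{equation}\label{eq:modulus}
|k_t(u)-k_t(u')|\le C\sqrt{|u-u'|+1/N}\,\log N\qquad(t\le1,\ |u|,|u'|\le2N^{1/10}).
\end{equation}
Apply Proposition \ref{prop:tight} to a compactly supported $\varphi$ of integral one. With \eqref{eq:modulus}, it shows that w.h.p.\ $|k_t(u)|\le N^{1/4}$ in the same range.

As the particles are ordered, \eqref{eq:shear} now forces $|u'-u|\le3N^{-1/4}$ in \eqref{eq:shear2} whenever $|u|\le N^{1/10}$. By \eqref{eq:modulus}, $\fn_t-\rho k_t\to0$ uniformly for $t\le1$ and $|u|\le N^{1/10}$. For larger $u$ both functions are $O(\sqrt N|u|)$, which is absorbed by the decay of $G'$. We conclude by \eqref{eq:parts}.
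\end{proof}

\subsection{Proof of Theorem \ref{thm:kpz}}
The two propositions and Mitoma's criterion \cite{Mit} give tightness. For $\lambda=0$ it only remains to apply Donsker's theorem to $k_0$. For $\lambda>0$, put $\tau=q/p$ and $n^3=\kappa^2(p-q)/(c_\rho\lambda)$. Then $n^2\sim\kappa\rho N/2$, $L\sim\rho N$, and $n(1-\tau)\ge\lambda_N/(C\nu_N)\to\infty$. Moreover
\[
\rho\,k_t(u)=\frac{\rho n}{\sqrt N}\,h^n_{c_\rho\lambda t}\Big(\frac{\rho N}{L}u\Big),\qquad \frac{\rho n}{\sqrt N}\to\sqrt{\chi/2}.
\]
Theorem \ref{thm:asep} identifies the finite-dimensional distributions.\qed

\subsection{Proof of Theorem \ref{thm:white}}
Let $\Lambda=\max\{(p+q)^{1/2},(p-q)^{2/3}\}$. The hypothesis means that $N=o(\Lambda)$.

\begin{lemma}\label{lem:spread}
If $t>0$ is fixed and $\ell=o(\Lambda)$, then $\sup_x\P(|Q_t-x|\le\ell)\to0$.
\end{lemma}

\begin{proof}
Passing to a subsequence, there are two cases.

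Suppose that $p+q=o(\Lambda^2)$. Then Theorem \ref{thm:asep} applies with $n^3=\kappa^2(p-q)$ and $L\asymp\Lambda$. By Lemma \ref{lem:Q}, $\widetilde Q=(Q_t+wt)/L$ is tight. For $G_1,G_2\in C_c^\infty$, \eqref{eq:Q} gives
\[
\E\Big[\int h^n_tG_1'\int h^n_0G_2'\Big]=2\,\E\int G_1(u+\widetilde Q)G_2(u)\,du+o(1).
\]
Both factors on the left are bounded in $L^4$, so the left side has a limit that does not depend on $(\tau_n)$. Thus $\widetilde Q$ has the same limit law as for the TASEP. That law has a density \cite{BFP}, and the claim follows.

Suppose instead that $p+q\ge\Lambda^2/C$. We may take $\ell=\delta\Lambda$ and let $\delta\to0$ at the end. Let $g$ equal $1$ on $[x-2\ell,x+2\ell]$ and decrease linearly to $0$ over a further distance $\ell$. Put $f=\sum_yg(y)\bz_y$, and let $P_s$ be the ASEP semigroup. By \eqref{eq:Q}, for $s\le t$,
\[
\kappa\ell\,\P(|Q_t-x|\le\ell)\le\Cov\Big(f(t),\sum_{|y|\le\ell}\zeta_y(0)\Big)\le C\sqrt\ell\,\|P_sf\|_2 .
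\]
Let $g_r(y)=\E g(y+V_r)$, where $V$ jumps by $\pm1$ at rate $r_\pm$. In Dynkin's formula for $\sum_yg_{s-r}(y)\bz_y(r)$, the linear terms of \eqref{eq:drift} cancel. Lemma \ref{lem:BG} and the bound $\max_y\P(V_s=y)\le C/\sqrt{(p+q)s}$ give
\[
\|P_sf\|_2^2\le C\|g_s\|_2^2+\frac{C(p-q)^2s^{3/2}}{\sqrt{p+q}}\|\nabla g\|_2^2\le C\ell\,\big(\delta s^{-1/2}+\delta^{-2}s^{3/2}\big).
\]
With $s=\delta^{3/2}$, the probability is at most $C\delta^{1/8}$.
\end{proof}

At a fixed time the field converges to white noise, by the central limit theorem for Markov chains. By $L^2$ approximation we may use compactly supported test functions. By stationarity and induction, it then suffices to show that
\[
\Psi=\exp\big(i\Y^N_0(G_0)\big)\qquad\text{and}\qquad \Xi=\exp\Big(i\sum_j\Y^N_{t_j}(G_j)\Big),\quad t_j>0,
\]
are asymptotically uncorrelated. Let $\nabla_y$ denote the effect of changing $\zeta_y(0)$ from $0$ to $1$ under the basic coupling. The martingale decomposition along the initial increments gives
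\begin{equation}\label{eq:cov}
|\Cov(\Psi,\Xi)|\le\sum_y\|\nabla_y\Psi\|_\infty\,\E|\nabla_y\Xi|.
\end{equation}

The change creates a second class particle $Q$, distributed at time $t$ as $y+Q_t$. It moves by one site all the FEP particles whose labels lie on one side of $Q$, and no others. By \eqref{eq:parts}, every field changes by $O(N^{-1/2})$. Also $\nabla_y\Psi=0$ unless $|y|\le CN$.

Suppose that $|X_Q(t)-v(p-q)t|>CN$ for a large $C$. Then the configuration seen by $\Y^N_t(G)$ is unchanged or shifted by one site. The field changes by at most $\sum_\pm|\Y^N_t(G(\cdot\pm1/N)-G)|$. This is $O(1/N)$ in $L^1$, because the initial laws involved have bounded density with respect to $\pi_\rho$.

In the opposite case, \eqref{eq:shear} and the ordering of the particles give $|Q+wt|\le CN+|\bH_t(-wt)|$. By \eqref{eq:Q},
\[
\Var H_t(-wt)\le C\big(\sqrt{p+q}+p-q\big)\le C\Lambda^{3/2}.
\]
So w.h.p.\ $CN+|\bH_t(-wt)|\le CN+\Lambda^{4/5}=o(\Lambda)$. By Lemma \ref{lem:spread}, this case has probability $o(1)$, uniformly in $y$. Therefore $\E|\nabla_y\Xi|=o(N^{-1/2})$, and \eqref{eq:cov} tends to zero.\qed

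\section{Proof of Theorem \ref{thm:asep} by comparison with the TASEP}\label{sec:asep}

We place a few queues before and after the ASEP. A single height of the resulting system has a limit law that does not depend on $\tau$ (Lemma \ref{lem:onepoint}). The queues act as random initial data and random test functions (Proposition \ref{prop:edge}). These are rich enough to give a lower bound for general data (Proposition \ref{prop:lower}), which stationarity turns into an equality.

Fix $t>0$ and recall \eqref{eq:profile}. The profile of a height function is given by that formula with $T=0$. Passing to subsequences, we assume that either $\tau_n>0$ for all $n$, or $\tau_n\equiv0$. Note that $\tau^n\to0$. Put
\[
m=\Big\lceil\frac{\log(1-\tau)}{\log\tau}\Big\rceil\qquad(m=0\text{ if }\tau=0).
\]
For $\tau>0$ and large $n$ we have $\tau^m\le1-\tau<\tau^{m-1}$ and $m\le n\log n$. The shift $m$ need not be $o(n)$, so we must keep track of it. We use the following known result only for $\tau=0$.

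\begin{theorem}[\cite{MQR} for $\sigma=1/2$, \cite{ACH2} in general]\label{thm:tasep}
Let $\tau=0$. Suppose that deterministic profiles $h^n_0\le C(1+|u|)$ converge to an upper semicontinuous $f\not\equiv-\infty$, in the sense of local Hausdorff convergence of hypographs. Then $h^n_t$ converges in law to $\fh_t(\cdot\,;f)$, uniformly on compact sets.
\end{theorem}

\subsection{Queues and Schur measures}
Let $H$ be a height function that vanishes near $-\infty$. A \emph{$\tau$-queue with parameters $b\in(0,1)$ and $e\in[0,1)$} builds from it, from left to right, a height function $H'\le H$ that also vanishes near $-\infty$. With $U_x=H(x)-H'(x)$, the increment $\zeta'_x$ equals $1$ with conditional probability
\begin{equation}\label{eq:queue}
b(1-\tau^{U_{x-1}})\quad\text{if }\zeta_x=0,\qquad\qquad b+(1-b)\,e\,\tau^{U_{x-1}}\quad\text{if }\zeta_x=1 .
\end{equation}
Here $0^0=1$. The \emph{step} is the height function $x\mapsto x^+$.

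\begin{proposition}\label{prop:schur}
Fix $y\in\Z$, $T>0$ and a finite list $\boldsymbol\beta$ of positive numbers. There is a random set $\X\subset\N$ with the following property, for every $\tau\in(0,1)$. Split $\boldsymbol\beta$ in any way into progressions $\{\beta,\beta\tau,\dots,\beta\tau^{I-1}\}$, and attach to each a $\tau$-queue with $b=1/(1+\beta)$ and $e=\tau^I$. Apply to the step these queues and the $\tau$-ASEP run for time $T$, in any order. Then the final height $Z$ at $y$ satisfies
\begin{equation}\label{eq:schur}
\E\prod_{i\ge0}\frac1{1+z\tau^{Z+i}}=\E\prod_{x\in\X}\frac1{1+z\tau^x},\qquad z>0 .
\end{equation}
For $\tau=0$, with one queue $(1/(1+\beta),0)$ for each $\beta$, the height $Z$ has the law of $\min\X$.
\end{proposition}

\begin{proof}
Consider the higher spin stochastic six-vertex model of \cite{Bor} with parameter $Q=\tau$ and $y+M$ rows, all with $u_i=1$. In its notation, our queue is a column with $s=-\tau^{I/2}$ and $s\xi=-1/\beta$. Replace the ASEP by $M$ columns with $s=\tau^{-1/2}$ and $\xi=s/\alpha$, where $\alpha=1-T/M$. Then \cite[Corollary 4.4]{Bor}, with both Macdonald parameters equal to $\tau$, is \eqref{eq:schur} for the final height at row $y+M$ and the set
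\[
\X_M=\N\setminus\{\ell_i+y+M-i:1\le i\le y+M\}.
\]
Here the partition $(\ell_i)$ follows the Schur measure with specializations $(1^{y+M})$ and $(\alpha^M;\boldsymbol\beta)$. This measure depends neither on $\tau$, nor on the splitting, nor on the order. Taking $I=1$, $z=\tau^{-j-1/2}$ for $j\in\Z$, and letting $\tau\downarrow0$ gives the last assertion at fixed $M$.

The $M$ new columns are ordinary six-vertex columns. A lone path goes straight with probability $\varepsilon=(1-\alpha)/(1-\tau\alpha)$ horizontally and $\tau\varepsilon$ vertically, and $M=T/((1-\tau)\varepsilon)+O(1)$. By \cite{Agg1}, the particle positions after these columns, shifted back by $M$, converge in finite-dimensional distributions to those of the $\tau$-ASEP at time $T$. (A bounded number of columns has no effect in the limit.) The final height at $y$ involves only the finitely many particles at or to the left of $y$, so it converges in law. Finally let $\X$ be a subsequential limit in law of $\X_M$ in the compact space $\{0,1\}^\N$, on which the product in \eqref{eq:schur} is continuous.
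\end{proof}

\subsection{Scaling limit of the queues}
A queue with $e=0$ can be built from i.i.d.\ Bernoulli$(b)$ \emph{services} $s_x=S(x)-S(x-1)$, with $S(0)=0$. We set $\zeta'_x=s_x$, except that when $(\zeta_x,s_x)=(0,1)$ the service is \emph{refused} with probability $\tau^{U_{x-1}}$, and then $\zeta'_x=0$. For $\tau=0$ this gives
\begin{equation}\label{eq:hard}
H'(x)=\min_{y\le x}\{H(y)+S(x)-S(y)\}.
\end{equation}

\begin{lemma}\label{lem:queue}
Let $e=0$ and $b=\sigma+O(1/n)$. Assume that the increments of the input $H$ are bounded above by i.i.d.\ Bernoulli variables $\zeta^*_x$ of mean $\sigma+O(1/n)$, and that $(H,\zeta^*)$ is independent of the queue. Fix $\delta>0$ and put $\Delta(y)=\delta n(1+|y|/L)$. Then w.h.p., for all $x$,
\[
\min_{y\le x}\{H(y)+S(x)-S(y)-\Delta(y)\}\le H'(x)+m\le\min_{y\le x-\delta L}\{H(y)+S(x)-S(y)+\Delta(y)\}.
\]
If $H$ vanishes on $(-\infty,0]$ and $x\ge0$, the first minimum can be restricted to $y\ge0$.
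\end{lemma}

\begin{proof}
By \eqref{eq:hard} we may assume $\tau>0$. Put $D=H-S$ and $R=H'-S=D-U$. The function $R$ decreases by one at each refusal and is otherwise constant.

\emph{Lower bound.} Call a refusal at $y$ bad if $U_{y-1}\ge m+\Delta(y)/2$. Since $1-\tau^a\ge a(1-\tau)$ for $a\le1$, the expected number of bad refusals is at most
\[
(1-\tau)\sum_y\tau^{\Delta(y)/2}\le\frac{2(1-\tau)\tau^{\delta n/2}}{1-\tau^{\delta n/2L}}\le\frac{Cn}{\delta}\,\tau^{\delta n/2}=o(n).
\]
So w.h.p.\ there are fewer than $\delta n/2$ of them. Let $y\le x$ be the last refusal that is not bad. Then $U_y=U_{y-1}$, and
\[
R(x)\ge D(y)-U_y-\delta n/2\ge D(y)-m-\Delta(y).
\]
If $H$ vanishes on $(-\infty,0]$ and this $y$ is negative, we use $R(0)=D(0)$ instead.

\emph{Upper bound.} Fix $\delta'<\delta/2$. Let $J_i=[i\delta'L,(i+1)\delta'L]$, $d_i=\max_{J_i}D$, and $\Delta_i=\min_{J_{i-1}}\Delta$. The forward increments of $D$ are bounded above by those of the walk with steps $\zeta^*_x-s_x$. By Hoeffding's maximal inequality,
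\begin{equation}\label{eq:block}
d_i\le D(y)+\Delta_i/2\qquad\text{for all $i$ and all }y\in J_{i-1},
\end{equation}
except on an event whose probability vanishes as $n\to\infty$ and then $\delta'\to0$. It remains to show that w.h.p., for every $i$,
\begin{equation}\label{eq:push}
R\le d_i-m+\Delta_i/2\quad\text{at the right end of }J_i.
\end{equation}
Indeed, $R$ is nonincreasing, so \eqref{eq:block} and \eqref{eq:push} give the upper bound.

Since $R\le D$, \eqref{eq:push} is trivial if $\Delta_i\ge2m$. This leaves $O(\log n)$ blocks. W.h.p.\ each of them contains at least $\kappa\delta'L/2$ sites with $(\zeta^*_x,s_x)=(0,1)$, and hence with $(\zeta_x,s_x)=(0,1)$. Condition on $H,\zeta^*,S$. When $R=d_i-j$, the service at such a site is refused with probability at least $\tau^j$. With $r=\lceil m-\Delta_i/2\rceil$, the number of such sites needed to reach $R\le d_i-r$ is thus dominated by a variable of mean
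\[
\sum_{j<r}\tau^{-j}\le\frac{\tau^{1-r}}{1-\tau}\le\frac{\tau^{\Delta_i/2-1}}{(1-\tau)^2}.
\]
By Markov's inequality, \eqref{eq:push} fails for some $i$ with probability at most
\[
o(1)+\frac{C}{\delta'n^2(1-\tau)^2}\sum_i\tau^{\Delta_i/2-1}=o(1).\qedhere
\]
\end{proof}

For $\mu\in\R^k$, the \emph{$\mu$-tandem} consists of $k$ successive queues with $e=0$ and $b_j=\sigma+\mu_j\kappa/(2n)$. By Donsker's theorem in $\C$, we can couple the profile of $S_j$ with $W_j(u)=B_j(u)-\mu_ju$, so that their difference tends to $0$ in probability for the norm $\|\cdot\|$. The $B_j$ are independent Brownian motions of variance $2$. Define the last passage values
\[
\Gamma_\mu(u',u)=\max_{u'=u_0\le\dots\le u_k=u}\ \sum_{j=1}^k\big(W_j(u_j)-W_j(u_{j-1})\big).
\]

\begin{corollary}\label{cor:tandem}
Fix $\delta>0$. The following hold w.h.p.
\begin{enumerate}[(a)]
\item Let the input be as in Lemma \ref{lem:queue}, with profile $h$. Add $km$ to the output of the $\mu$-tandem, and call the resulting profile $h'$. Then for all $u$, with $\epsilon=\delta(1+|u|+|u'|)$,
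\[
\sup_{u'\le u-\delta}\{h(u')+\Gamma_\mu(u',u)-\epsilon\}\le h'(u)\le\sup_{u'\le u}\{h(u')+\Gamma_\mu(u',u)+\epsilon\}.
\]
\item Let the input be the step. Add $(k-1)m$ to the output, and call the resulting profile $F_n$. Then $F_n(u)\le\Gamma_\mu(0,u)+\delta(1+u)$ for $u\ge0$, and $F_n(u)\ge\Gamma_\mu(0,u)-\delta(1+u)$ for $u\ge\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
The increments of each output are bounded by its services, so Lemma \ref{lem:queue} can be iterated. Use it with $\delta'\ll\delta$. The errors add up to at most $Ck\delta'(1+|u|+|u'|)$. The bound on one side requires $u_j-u_{j-1}\ge\delta'$. When $u-u'\ge k\delta'$, this can be arranged by moving each $u_j$ by at most $k\delta'$. The cost is negligible because, almost surely,
\[
\sup_{|u-u'|\le k\delta'}\frac{|W_j(u)-W_j(u')|}{1+|u|}\to0\qquad\text{as }\delta'\to0 .
\]
For (b), the first output is exactly $S_1$ on $[0,\infty)$ and $0$ elsewhere. Argue as before with the other $k-1$ queues, using the last sentence of Lemma \ref{lem:queue}.
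\end{proof}

\subsection{One-point limit}

\begin{lemma}\label{lem:onepoint}
Fix $a'\in\R$, $\mu\in(1,\infty)^k$ and $\mu'\in(1,\infty)^l$, and let $K=k+l$. Apply to the step the $\mu$-tandem, then the $\tau$-ASEP for time $T$, then the $\mu'$-tandem. Let $Z$ be the final height at $y=La'-(1-2\sigma)T$. Then
\[
z_n:=-\frac{Z+(K-1)m-\sigma y-\kappa T}{n}\ \Longrightarrow\ z_\infty:=\sup_{u\ge0}\{\Gamma_{(\mu,\mu')}(0,u)+\mathcal L(u,0;a',t)\},
\]
where $\Gamma$ and $\mathcal L$ are independent.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_K$ be the service parameters, and $\beta_j=(1-b_j)/b_j$. If $\tau=0$, Proposition \ref{prop:schur} allows us to put all queues before the TASEP. The claim then follows from \eqref{eq:hard} and Theorem \ref{thm:tasep}.

Let $\tau>0$. Choose $I=I_n$ so large that $\sum_{i\ge I}\tau^i/(1-\tau^i)\le1$, and that replacing $e=0$ by $e=\tau^I$ changes the law of $Z$ by $o(1)$ in total variation. After this replacement, \eqref{eq:schur} holds with
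\[
\boldsymbol\beta=\{\beta_j\tau^i:\ 1\le j\le K,\ 0\le i<I\}.
\]
We study the corresponding set $\X$ by using Proposition \ref{prop:schur} at two other values of the asymmetry. Put $s_n=\sigma y+\kappa T-Km$. Comparison with integrals gives
\begin{equation}\label{eq:sums}
\sum_{1\le i<I}\frac{\tau^i}{1-\tau^i}=m+O\Big(\frac1{1-\tau}\Big),\qquad\sum_{i\ge1}\frac{\tau^i}{(1-\tau^i)^2}=O\Big(\frac1{(1-\tau)^2}\Big).
\end{equation}

\smallskip\noindent{\bf Step 1: $(s_n-\min\X)/n\Rightarrow z_\infty$.}
We use $0$-queues. Apply first those with $i\ge1$, then the $K$ queues with $i=0$, and then the TASEP. Let $H^\circ$ be the output of the first group, and $h^\circ$ the profile of $H^\circ+Km$.

Fix $\mu_0\ge0$, and let $S$ be an independent Bernoulli walk with parameter $b=\sigma+\mu_0\kappa/(2n)$. By \eqref{eq:hard} and time reversal, $\max_{x\ge0}(S(x)-H^\circ(x))$ is distributed as the total content of a stationary tandem of $0$-queues with Bernoulli$(b)$ arrivals. By Burke's theorem \cite{HB}, this is a sum of independent geometric variables with ratios
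\[
\beta_j\tau^i\,b/(1-b)=\tau^ie^{O(1/n)}<1 .
\]
By \eqref{eq:sums}, the sum has mean $Km+o(n)$ and variance $o(n^2)$. Hence
\[
\sup_{u\ge0}\{h^\circ(u)+B^n(u)+\mu_0u\}\to0\quad\text{in probability},
\]
where $B^n$, the centered and rescaled walk $S$, converges to a Brownian motion. Taking $\mu_0$ large shows that, for all $\delta,A>0$, w.h.p.\ $h^\circ(u)\le\delta-Au$ for all $u\ge0$. Taking $\mu_0=0$ then shows that w.h.p.\ $\sup_{[0,\delta]}h^\circ\ge-\delta$.

Now apply the $K$ remaining queues and use \eqref{eq:hard}. The resulting profile converges in the hypograph sense to the function equal to $\Gamma_{(\mu,\mu')}(0,\cdot)$ on $[0,\infty)$ and to $-\infty$ elsewhere. It is bounded above by $C(1+|u|)$ with a tight random $C$. Theorem \ref{thm:tasep} concludes this step.

\smallskip\noindent{\bf Step 2: $\E\sum_{x\in\X}e^{-(x-s_n)/n}\le C$.}
We use the asymmetry $\vartheta=e^{-1/n}$, and one $\vartheta$-queue with $e=\vartheta$ for each $\beta\in\boldsymbol\beta$. Let $Z'$ be the final height. The coefficient of $z$ in \eqref{eq:schur} gives
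\[
\E\sum_{x\in\X}\vartheta^x=\frac{\E\vartheta^{Z'}}{1-\vartheta}.
\]
Each operation acts linearly on $f(x)=\E\vartheta^{H(x)}$. The $\vartheta$-ASEP maps $f$ to $\E f(\cdot+V)$, where $V$ is the difference of independent Poisson variables of means $T/(1-\vartheta)$ and $\vartheta T/(1-\vartheta)$. For a queue, \eqref{eq:queue} shows that $\tilde f=\E\vartheta^{H'}$ satisfies
\[
\tilde f(x)-A_2\tilde f(x-1)=A_1f(x)-\vartheta f(x-1),\qquad A_1=\frac{1+\vartheta\beta}{1+\beta},\quad A_2=\frac{\vartheta+\beta}{1+\beta}.
\]
Since $A_1A_2\ge\vartheta$ and $A_1-\vartheta=1-A_2$, this means $\tilde f=\E f(\cdot-\xi_\beta)$, for an $\N$-valued $\xi_\beta$ with generating function $(A_1-\vartheta r)/(1-A_2r)$.

Thus $\E\vartheta^{Z'}=\E\vartheta^{\Sigma^+}$, where $\Sigma=y+V-\sum_\beta\xi_\beta$ has independent summands. Use $\Sigma^+\ge\sigma\Sigma+\kappa|\Sigma|$, and tilt the law by $\vartheta^{\sigma\Sigma}$. Under the tilted law, $V$ is a difference of Poisson variables with means of order $n^4$, so the atoms of $\Sigma$ are $O(n^{-2})$. As $\sum_{x\in\Z}\vartheta^{\kappa|x|}\le Cn$, we get
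\[
\E\vartheta^{Z'}\le\frac Cn\,\vartheta^{\sigma y}\,\E\vartheta^{\sigma V}\prod_{\beta\in\boldsymbol\beta}\E\vartheta^{-\sigma\xi_\beta}.
\]
The first expectation satisfies
\[
\log\E\vartheta^{\sigma V}=-T\,\frac{(1-\vartheta^\sigma)(1-\vartheta^{1-\sigma})}{1-\vartheta}=-\frac{\kappa T}n+O(1).
\]
For the others, put $\omega=(\vartheta^{-\sigma}-1)/(1-\vartheta^{1-\sigma})$. Then $\beta_j\omega=\exp\big(-\frac{\mu_j-1}{2n}+O(n^{-2})\big)<1$, where $\mu_j$ now denotes the $j$-th entry of $(\mu,\mu')$, and
\[
\E\vartheta^{-\sigma\xi_\beta}=\frac{1-\vartheta\beta\omega}{1-\beta\omega}\le\exp\Big(\frac1n\,\frac{\beta\omega}{1-\beta\omega}\Big).
\]
The $K$ factors with $i=0$ are bounded. By \eqref{eq:sums}, the product of the others is at most $C\vartheta^{-Km}$. Hence $\E\vartheta^{Z'}\le C\vartheta^{s_n}/n$, as required.

\smallskip\noindent{\bf Step 3.}
Return to the asymmetry $\tau$. Fix $r\in\R$ and $\delta>0$, and take $z=\tau^{-s}$ in \eqref{eq:schur}, with $s=s_n-rn$. We use
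\[
e^{-\sum a_i}\le\prod(1+a_i)^{-1}\le\Big(1+\sum a_i\Big)^{-1}.
\]
By the definition of $m$, the product on the left of \eqref{eq:schur} is $1-o(1)$ if $Z-m\ge s+\delta n$, and $o(1)$ if $Z-m\le s-\delta n$. The product on the right is $o(1)$ if $\min\X\le s-\delta n$. If $\min\X\ge s+\delta n$, then
\[
\sum_{x\in\X}\tau^{x-s}\le(e\tau^n)^\delta\sum_{x\in\X}e^{-(x-s)/n}.
\]
This tends to zero in probability by Step 2, so the product is close to $1$. Therefore $z_n=(s_n-Z+m)/n$ has the same limit law as $(s_n-\min\X)/n$, and Step 1 concludes the proof.
\end{proof}

\subsection{From one point to general test functions}
Fix a bounded nondecreasing $1$-Lipschitz function $\phi$, extended to $\pm\infty$ by continuity. For $f\not\equiv-\infty$ bounded above, let $[f]$ be the smallest profile lying above $f$. Define
\[
\Phi^\tau_n(f,g)=\E\,\phi\Big(\sup_u\{h^n_t(u)+g(u)\}\Big),\qquad\text{where }h^n_0=[f].
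\]
This is nondecreasing in $f$ and $g$. An \emph{edge process} is a random function equal to $c+\Gamma_\mu(a,\cdot)$ on $[a,\infty)$ and to $-\infty$ elsewhere, with $a,c\in\R$ and $\mu\in[2,\infty)^k$. A \emph{mirrored} edge process equals $c'+\Gamma_{\mu'}(\cdot,a')$ on $(-\infty,a']$ and $-\infty$ elsewhere. In law, it is the reflection of an edge process.

\begin{proposition}\label{prop:edge}
If $F$ is an edge process and $F^*$ is an independent mirrored one, then $\E\Phi^\tau_n(F,F^*)-\E\Phi^0_n(F,F^*)\to0$.
\end{proposition}

\begin{proof}
By translations we may take $a=c=c'=0$. Let $M_n=\sup\{h^n_t+F^*\}$ with $h^n_0=[F]$. We show that $M_n\Rightarrow z_\infty$, for $(\tau_n)$ and for $\tau\equiv0$ alike. We compare $M_n$ with the system of Lemma \ref{lem:onepoint} for slightly perturbed parameters. We use the same ASEP clocks, and couple the services with the Brownian motions that define $F$ and $F^*$. After the first tandem, the increments are bounded by i.i.d.\ services. The ASEP preserves such a bound, so Corollary \ref{cor:tandem}(a) applies to the second tandem, in the moving frame.

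First increase all entries of $\mu$ and $\mu'$ by $\delta$. This subtracts $\delta(u-u')$ from $\Gamma(u',u)$, which absorbs the linear errors in Corollary \ref{cor:tandem} when it is used with a small enough tolerance. So w.h.p.\ $F_n\le F+\delta$ on $[0,\infty)$. To the left of $0$, $F_n$ has the steepest possible slope, so $F_n\le[F]+\delta$ everywhere. Monotonicity and part (a) give $z_n\le M_n+3\delta$ w.h.p.

Next decrease all entries by $\delta$, and move the corner of the step to $-\delta$ and the endpoint to $a'+\delta$. For $u\ge0$ we have
\[
\Gamma_{\mu-\delta}(-\delta,u)\ge\Gamma_\mu(0,u)+\delta u+W_1(0)-W_1(-\delta),
\]
and similarly at the other end. The lower bounds of Corollary \ref{cor:tandem} now cover the whole supports of $F$ and $F^*$. By minimality of $[F]$, w.h.p.\ $z_n\ge M_n-\epsilon_\delta$, where $\epsilon_\delta$ does not depend on $n$ and tends to $0$ in probability with $\delta$.

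By the continuity and parabolic decay of $\mathcal L$, the law of $z_\infty$ is continuous in all these parameters. Apply Lemma \ref{lem:onepoint} and let $\delta\to0$.
\end{proof}

The next lemma is a variant of Vir\'ag's density theorem \cite{Vir}. We prove it in Appendix \ref{app:span}.

\begin{lemma}\label{lem:span}
Let $f\ge-C(1+|u|)$ be continuous, $E\subset\R$ finite, and $\delta>0$. There is a random function $F$ such that:
\begin{enumerate}[(i)]
\item with probability at least $1-\delta$, $F\le f$ on $\R$ and $F\ge f-\delta$ on $E$;
\item the law of $F$ is an integral of laws of edge processes against a finite signed measure on the drifts $\mu$.
\end{enumerate}
The same holds with mirrored edge processes.
\end{lemma}

\begin{proposition}\label{prop:lower}
Let $h^n_0\to f$ in $\C$ be deterministic profiles, and let $g\ge-C(1+|u|)$ be continuous. Then
\[
\liminf_n\E\,\phi\big(\sup\{h^n_t+g\}\big)\ge\E\,\phi\big(\sup\{\fh_t(\cdot\,;f)+g\}\big).
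\]
\end{proposition}

\begin{proof}
Let $f_\delta=f-\delta(1+|\cdot|)$, so that $f_\delta\le h^n_0$ for large $n$. Fix a finite set $E$. Take independent $F$ and $F^*$ from Lemma \ref{lem:span}, for $f_\delta$ and (mirrored) for $g$. By monotonicity,
\[
\E\,\phi\big(\sup\{h^n_t+g\}\big)\ge\E\Phi^\tau_n(F,F^*)-C\delta .
\]
The right side is bilinear in the laws of $F$ and $F^*$. By (ii), Proposition \ref{prop:edge} and dominated convergence, we may replace $\Phi^\tau_n$ by $\Phi^0_n$ at a cost $o(1)$.

Now bound $F$ from below by $f_\delta-\delta$, and $F^*$ by $g-\delta$, on $E$, and both by $-\infty$ elsewhere. Theorem \ref{thm:tasep} gives
\[
\liminf_n\E\Phi^0_n(F,F^*)\ge\E\,\phi\Big(\max_{u',u\in E}\{f_\delta(u')+\mathcal L(u',0;u,t)+g(u)\}\Big)-C\delta .
\]
Let $\delta\to0$, and then let $E$ increase to a dense set.
\end{proof}

\subsection{Conclusion of the proof}
Consider the stationary process, and realize the convergence $h^n_0\to B$ in $\C$ almost surely. The profile $h^n_t-h^n_t(0)$ has the law of $h^n_0$, and $\E h^n_t(0)=0$. Since $T\ge(1-\tau)^{-3}$ for large $n$, \eqref{eq:Q} and Lemma \ref{lem:Q} give $\E h^n_t(0)^2\le C$. In particular $h^n_t$ is tight in $\C$.

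Let $g(u)=\max_{i\le j}(c_i-A|u-u_i|)$ with $A>0$, and put $M_n=\sup\{h^n_t+g\}$ and $M=\sup\{\fh_t+g\}$. By the above and the maximal inequality for random walks, $M_n$ is bounded in $L^2$, and
\[
\E M_n\to\E\sup\{B+g\}.
\]
This holds in particular for the TASEP, for which $M_n\Rightarrow M$ by Theorem \ref{thm:tasep}. Hence $\E M=\E\sup\{B+g\}$, and $\E M_n\to\E M$ for our sequence $(\tau_n)$ as well.

By Proposition \ref{prop:lower}, almost surely,
\begin{equation}\label{eq:liminf}
\liminf_n\E[\phi(M_n)\mid h^n_0]\ge\E[\phi(M)\mid B].
\end{equation}
The function $\psi(x)=x-\phi(x)$ is also nondecreasing and $1$-Lipschitz. Apply \eqref{eq:liminf} to its truncations. Fatou's lemma and uniform integrability give $\liminf\E\psi(M_n)\ge\E\psi(M)$. Since the means converge, $\limsup\E\phi(M_n)\le\E\phi(M)$. Together with \eqref{eq:liminf}, this shows that $\E[\phi(M_n)\mid h^n_0]\to\E[\phi(M)\mid B]$ in $L^1$.

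Letting $A\to\infty$ and using tightness in $\C$, the same convergence holds for $\phi(\max_i\{h^n_t(u_i)+c_i\})$. Countably many functionals of this form determine a probability measure on $\C$. The conditional laws of $h^n_t$ given $h^n_0$ are tight as random measures, because their averages are tight. Therefore, for every bounded continuous $\Psi$ on $\C$,
\begin{equation}\label{eq:kernel}
\E[\Psi(h^n_t)\mid h^n_0]\to\E[\Psi(\fh_t)\mid B]\quad\text{in }L^1 .
\end{equation}

Finally let $0=t_0<t_1<\dots<t_k$, and let $\Psi_i$ be bounded and continuous. By the Markov property, the conditional expectation of $\prod_{i>j}\Psi_i\big(h^n_{t_i}-h^n_{t_{i-1}}(0)\big)$ given the past at time $t_j$ is a function $R^n_j$ of $h^n_{t_j}-h^n_{t_j}(0)$. Let $R_j$ be the analogous function for $\fh$. We show by backward induction that $R^n_j(h^n_0)\to R_j(B)$ in $L^1$.

Assume this for $j+1$. Approximate $R_{j+1}$, in $L^1$ of the law of $B$, by a bounded continuous $\tilde R$. By stationarity, replacing $R^n_{j+1}$ and $R_{j+1}$ by $\tilde R$ has a small cost in $L^1$ for large $n$. Then apply \eqref{eq:kernel} at time $t_{j+1}-t_j$ to $\Psi(h)=\Psi_{j+1}(h)\tilde R(h-h(0))$. This completes the induction. The case $j=0$ gives the joint convergence claimed in Theorem \ref{thm:asep}.\qed

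\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma \ref{lem:Q}}\label{app:Q}
We follow \cite{BS} and keep track of the rates. Reflect space and rescale time, so that particles jump right at rate $1/(1-\tau)$ and left at rate $\tau/(1-\tau)$. The time is then $T=(p-q)t\ge(1-\tau)^{-3}$. Let $\bar v=1-2\sigma$, $Q=Q_T$, and $\Theta=\E|Q-\bar vT|$. We claim that
\begin{equation}\label{eq:tail}
\P(|Q-\bar vT|>u)\le CT^2(\Theta+u)u^{-4}\qquad\text{for }u\ge CT^{2/3}.
\end{equation}
Integrating from $AT^{2/3}$, with $A$ large, gives $\Theta\le CT^{2/3}$. A second integration then proves the lemma.

For $u\ge4T$, recall that $Q$ is a martingale plus a drift of size at most $T$. The martingale has fourth moment at most $CT^2(1-\tau)^{-2}\le CT^2u$, which gives \eqref{eq:tail}. For $u\le4T$, particle-hole symmetry reduces us to the right tail. By monotonicity in $u$ and a change of $C$, we may assume $u\le\sigma T$.

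Put $\delta=u/(2T)$ and $y=\bar vT+u$. Take the basic coupling of two ordered ASEPs with densities $\sigma$ and $\sigma-\delta$, with a discrepancy forced at the origin. Label the discrepancies in increasing order, the one at the origin having label $0$. The coupling of \cite[Section 3]{BS} realizes second class particles $Q\le Q'$ for the two densities among these discrepancies. Given the discrepancies, the label of $Q$ starts at $0$ and moves only between adjacent ones, up at rate $\tau/(1-\tau)$ and down at rate $1/(1-\tau)$. The geometric law with ratio $\tau$ is reversible for each such move once it is reflected at $0$. So the label is at least $k$ with probability at most $\tau^k$.

Let $J,J'$ be the currents of the two stationary processes across the segment from $(0,0)$ to $(y,T)$. If $Q>y$ and its label is less than $k$, then $J-J'\ge-k-O(1)$. On the other hand,
\[
\E(J-J')=T\delta^2-\delta u=-\frac{u^2}{4T}.
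\]
By \eqref{eq:Q}, and since $\E|Q'-Q|=\E(Q'-Q)=2\delta T=u$, both variances are at most $C(\Theta+u)$. Take $k=u^2/(8T)$. Chebyshev's inequality gives
\[
\P(Q>y)\le CT^2(\Theta+u)u^{-4}+\tau^k .
\]
Finally $\tau^k\le C(k(1-\tau))^{-2}\le CT^2u^{-3}$. This proves \eqref{eq:tail}.\qed

\subsection{Proof of Lemma \ref{lem:span}}\label{app:span}
The strategy is that of \cite{Vir}, and the inversion in Step 1 is a continuous form of a result of \cite{DW}. Dividing by $\sqrt2$, we work with standard Brownian motions. By translation we assume $E=\{x_1<\dots<x_r\}\subset(0,\infty)$.

For $z_1\le\dots\le z_k$, let $\Lambda_z(s)=\max_i\{z_i+\Gamma_i(s)\}$. Here $\Gamma_i(s)$ is the driftless Brownian last passage value on $[0,s]$ from line $i$ to line $k$. Thus $\Lambda_z$ is the top one of $k$ successively reflected Brownian motions started from $z$. We use three known facts.
\begin{enumerate}[(a)]
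\item Last passage through $k$ lines with drifts $\theta$ has, as a process, the law of the top eigenvalue of a $k\times k$ Hermitian Brownian motion with drift $\mathrm{diag}(\theta)$ \cite{BBO}.
\item Let $z$ be the right edge of a uniform Gelfand--Tsetlin pattern with top row $\theta$. Then $\Lambda_z$ has the law of the top eigenvalue of a Hermitian Brownian motion started from $\mathrm{diag}(\theta)$ \cite{War,AOW}.
\item The top eigenvalue of the driftless $k\times k$ motion started from $0$ is at most $2\sqrt{kx}+o(1)(1+x)$ for all $x$, w.h.p.\ as $k\to\infty$ \cite[Proposition 4.3]{DV}. At a fixed $x$ it equals $2\sqrt{kx}+o(1)$ in probability, by the Tracy--Widom theorem.
\end{enumerate}
By (a) and time inversion, in case (b) the process $x\Lambda_z(1/x)$ is last passage with drifts $\theta$.

\smallskip\noindent{\bf Step 1.}
Let $\psi_1,\dots,\psi_k$ be smooth probability densities supported in disjoint compact intervals $J_1<\dots<J_k$. Write $\psi^{(j)}$ for the $j$-th derivative, or for the iterated integral from $-\infty$ if $j<0$. On Gelfand--Tsetlin patterns with top row $\theta_1<\dots<\theta_k$, consider Lebesgue measure multiplied by $\det[\psi_i^{(k-i)}(\theta_j)]$. This is a finite signed mixture of the uniform laws in (b), with all $\theta_j\in\bigcup J_i$.

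Integrate out, row by row from the top, all entries except the right edge. After adding columns, each row replaces the functions in the first columns by their integrals. The right edge therefore has density $\det[\psi_i^{(j-i)}(z_j)]$ on $\{z_1\le\dots\le z_k\}$.

Only the identity permutation contributes to this determinant. Indeed, suppose that $\pi\ne\mathrm{id}$ does, and let $i$ be the first index it moves. Then $\pi(i)>i$, which forces $z_{\pi(i)}\in J_i$. Also $i'=\pi^{-1}(i)>i$, which forces $z_i\ge\min J_{i'}>z_{\pi(i)}$, a contradiction. So the density is $\prod_i\psi_i(z_i)$.

Hence, if the $z_i$ are independent with densities $\psi_i$, the function
\[
F(x)=-A+x\Lambda_z(1/x)\quad(x>0),\qquad F(0)=-A,\qquad F(x)=-\infty\quad(x<0),
\]
has property (ii), provided that the $J_i$ lie sufficiently far to the left.

\smallskip\noindent{\bf Step 2.}
Let $A$ be large, and put
\[
c_j=f(x_j)-\frac\delta2,\qquad k_j=\Big\lfloor\frac{(A+c_j)^2}{x_j}\Big\rfloor,\qquad \bar z_j=-\frac{A+c_j}{x_j}.
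\]
Then $k_1>\dots>k_r$ and $\bar z_1<\dots<\bar z_r$, and $\bar z_r\to-\infty$ as $A\to\infty$. Take $k=k_1$, $i_j=k-k_j+1$ and $i_{r+1}=k+1$. For $i_j\le i<i_{j+1}$, choose $J_i\subset[\bar z_j,\bar z_j+1/A]$. Since $\Gamma_i$ is nonincreasing in $i$,
\[
0\le F(x)-\max_{j\le r}\{-A+\bar z_jx+x\Gamma_{i_j}(1/x)\}\le x/A .
\]
Each process $x\Gamma_{i_j}(1/x)$ is distributed as in (c), with size $k_j$. So w.h.p.\ as $A\to\infty$, we have $F(x_j)\ge c_j-o(1)$ for all $j$, and
\[
F(x)\le\max_{j\le r}\Big\{c_j-(A+c_j)\big(\sqrt{x/x_j}-1\big)^2\Big\}+o(1)(1+x)\qquad\text{for all }x\ge0 .
\]
As $f$ is continuous and bounded below by $-C(1+|x|)$, the right side is at most $f(x)$ when $A$ is large. This gives (i). The mirrored version follows by reflection.\qed

\end{document}
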